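# Optimal pulse protection of entanglement from random telegraph noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest entanglement that a given number of local pulses can preserve between two noninteracting qubits exposed to pure-dephasing random telegraph noise. Pulse times, axes and angles are all free, and the coupling strength and storage time are arbitrary. For extended Werner-like initial states the maximal concurrence is found in closed form, up to the solution of one scalar equation. It is reached by π pulses with equal inner intervals and lengthened end intervals, to which a strongly coupled impurity may add idle periods. The Carr–Purcell timing is never optimal for two or more pulses, and at strong coupling an off-centre pulse can beat the symmetric echo. We also obtain the exact optimum for Ornstein–Uhlenbeck noise, and the lowest attainable decay rate for any finite ensemble of impurities, such as those that model $1/f$ noise.

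## 1. Introduction

Storing entanglement in solid-state qubits requires protection from material defects. A bistable impurity produces random telegraph (RT) noise, and many impurities together produce $1/f$ noise [1]. The resulting dephasing can destroy the entanglement of a mixed state in finite time, an effect called entanglement sudden death (ESD) [2]. The usual remedy is a sequence of π pulses, such as the spin echo [3], the Carr–Purcell (CP) sequence [4] or Uhrig's sequence [5].

The response of one qubit to RT noise is known exactly for free evolution, for the echo and for periodic sequences [6–10]. Lo Franco, D'Arrigo, Falci, Compagno and Paladino [11] obtained the two-qubit concurrence under local echoes. They found that the echo postpones ESD and, at strong coupling, replaces revivals by plateaus. In Ref. [12] they compared periodic, CP and Uhrig sequences, and CP performed best, as it does for a single qubit [13].

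Much less is known about the best possible sequence. Chen and Liu [14] proved that the CP timing is optimal among π-pulse sequences at leading order in the short-time expansion, and Wang and Liu [15] studied that limit for other spectra with a soft cutoff. Khodjasteh, Erdélyi and Viola [16] bounded the performance of π pulses against Gaussian noise of finite bandwidth. Recent work selects pulse times by numerical search for Lorentzian noise [17] and by machine learning for RT noise [18]. None of these results identifies the optimum for RT noise at finite time, or excludes a gain from other rotation angles.

In this paper we solve that optimization problem for the model of Ref. [11]. We first bound the concurrence under arbitrary local pulses. We then show that, exactly where the bound is largest, π pulses attain it. The outcome is Eqs. (18)–(21), which hold without a short-time, weak-coupling or Gaussian approximation.

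## 2. Hamiltonian model

The qubits $\alpha=A,B$ evolve under $H_A+H_B$, with

$$
H_\alpha=-\frac{\Omega_\alpha}{2}\sigma_{z,\alpha}-\frac{v_\alpha\xi_\alpha(t)}{2}\sigma_{z,\alpha}+\mathcal V_\alpha(t). \tag{1}
$$

The processes $\xi_\alpha$ are independent and in equilibrium. Each jumps between 0 and 1 at rate $\gamma_\alpha/2$ in either direction, and $g_\alpha=v_\alpha/\gamma_\alpha$. The control $\mathcal V_\alpha$ consists of $N_\alpha\ge1$ instantaneous pulses, each an arbitrary single-qubit unitary applied at a prearranged time. Identity pulses are allowed, so shorter sequences are included. Entanglement is read out at time $T$. A pulse at $T$ does not change it, so the two-pulse echo of Ref. [11] counts as $N_\alpha=1$.

Consider one qubit and drop the index $\alpha$. Set $\eta=1-2\xi=\pm1$. In the frame rotating at $\Omega+v/2$, the Hamiltonian between pulses is $v\eta\sigma_z/4$. We measure time in units of $2/\gamma$, so that the pulses divide $s=\gamma T/2$ into intervals $s_0,\dots,s_N\ge0$.

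During an interval of length $u$ the qubit evolves by $U=e^{-i\varphi\sigma_z/2}$, with $\varphi=g\int_0^u\eta$. For functions $\psi$ of the impurity state, with norm $\|\psi\|^2=\langle|\psi|^2\rangle$, define

$$
(G_u\psi)(\eta')=\big\langle e^{i\varphi}\,\psi(\eta(0))\;\big|\;\eta(u)=\eta'\big\rangle . \tag{2}
$$

This is the standard transfer operator [9,10,14]. The function $y=G_u\psi$ obeys $\partial_u y(\eta)=ig\eta\,y(\eta)+y(-\eta)-y(\eta)$. In the orthonormal basis $\{1,i\eta\}$, therefore,

$$
G_u=e^{-u}E(u),\qquad E(u)=\exp\left[u\begin{pmatrix}1&-g\\ g&-1\end{pmatrix}\right]. \tag{3}
$$

A π pulse about $\hat x$ conjugates $y$, and so acts on real coordinates as $Z=\mathrm{diag}(1,-1)$. With $\mathbf e=(1,0)^{\mathsf T}$, the coherence after $N$ such pulses is

$$
q=e^{-s}\,\mathbf e^{\mathsf T}E(s_N)\,Z\,E(s_{N-1})\cdots Z\,E(s_0)\,\mathbf e . \tag{4}
$$

Since $E^{\mathsf T}=ZEZ$ and $\det E=1$, the matrix $ZE$ is symmetric with determinant $-1$. For $g>1$ we put $\omega=\sqrt{g^2-1}$ and $P=\pi/\omega$. Then $E(u+P)=-E(u)$.

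The optimization will involve the functions

$$
f(u)=\ln|E(u)\mathbf e|,\qquad \ell(u)=\ln\|E(u)\|\ \ge f(u), \tag{5}
$$

which are best described in polar coordinates. Let $\mathbf n(\vartheta)=(\cos\vartheta,\sin\vartheta)^{\mathsf T}$. Under $E(u)$, a vector $R\,\mathbf n(\vartheta)$ moves according to

$$
\frac{d\vartheta}{du}=g-\sin2\vartheta,\qquad \frac{d\ln R}{du}=\cos2\vartheta , \tag{6}
$$

so $R^2(g-\sin2\vartheta)$ is conserved. Let $\theta$ range over $I=[0,\frac12\arcsin g)$ if $g\le1$, and over $I=[0,\pi/2]$ if $g>1$. Define

$$
u_\pm(\theta)=\int_0^\theta\frac{d\vartheta}{g\mp\sin2\vartheta},\qquad x=\frac{\sin2\theta}{g}. \tag{7}
$$

Here $u_+$ is the time needed to turn from $0$ to $\theta$, and $u_-$ the time from $-\theta$ to $0$. The integrals are elementary: $\mu\coth(\mu u_\pm)=g\cot\theta\mp1$, with $\mu=\sqrt{1-g^2}$. As $\theta$ runs over $I$, the sum $u_++u_-$ increases from $0$ to $\infty$ if $g\le1$, and from $0$ to $P$ if $g>1$.

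The conservation law gives

$$
ZE(u_+)\,\mathbf e=\frac{\mathbf n(-\theta)}{\sqrt{1-x}},\qquad
ZE(u_++u_-)\,\mathbf n(-\theta)=\sqrt{\frac{1+x}{1-x}}\;\mathbf n(-\theta). \tag{8}
$$

The eigenvalue in the second relation is at least 1. Because $ZE$ is symmetric with determinant $-1$, this eigenvalue is the norm of $E$. Differentiating it with respect to $\theta$, and using $d(u_++u_-)/d\theta=2/[g(1-x^2)]$, we find

$$
\ell(u_++u_-)=\operatorname{artanh}x,\qquad \ell'(u_++u_-)=\cos2\theta . \tag{9}
$$

## 3. Dynamics of entanglement and optimal entanglement echo

### 3.1 Concurrence for non-interacting qubits

The qubits start in an extended Werner-like state

$$
\rho(0)=r|\chi\rangle\langle\chi|+\frac{1-r}{4}\,\mathbb 1, \tag{10}
$$

where $|\chi\rangle=a|01\rangle+b|10\rangle$ or $a|00\rangle+b|11\rangle$. Under π pulses about $\hat x$, the concurrence [19] is [11,12]

$$
C(T)=2\max\{0,\ r|ab|\,|q_Aq_B|-(1-r)/4\}. \tag{11}
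$$

We now prove that, for arbitrary pulses,

$$
C(T)\le2\max\{0,\ r|ab|\,\bar q_A\bar q_B-(1-r)/4\}, \tag{12}
$$

where for each qubit

$$
\bar q=\|G_{s_0}1\|\;\|G_{s_N}^\dagger1\|\prod_{j=1}^{N-1}\|G_{s_j}\|. \tag{13}
$$

The bound depends on the pulse times but not on the rotations. We extend $C$ to positive operators by $C(\lambda X)=\lambda C(X)$. Convexity then gives $C(X+Y)\le C(X)+C(Y)$.

**States with maximally mixed marginals.** Let $X\ge0$ have both marginals proportional to the identity. Such an operator is Bell-diagonal up to local unitaries [20]. If $\Phi$ projects on its maximally entangled eigenvector of largest weight, then $C(X)=\max\{0,\,2\operatorname{tr}(\Phi X)-\operatorname{tr}X\}$. We need two consequences.

First, subtracting $C(X)\Phi$ from $X$ leaves no Bell weight above half of the remaining trace. Hence

$$
X=C(X)\,\Phi+S,\qquad S\ \text{separable}. \tag{14}
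$$

This is the Lewenstein–Sanpera decomposition [21].

Second, let $\mathcal T_{ij}=\operatorname{tr}[X\,\sigma_i\otimes\sigma_j]$ have rows $\mathcal T_x,\mathcal T_y,\mathcal T_z$, and define $\mathbf c(X)=(\mathcal T_x+i\mathcal T_y)/\sqrt2\in\mathbb C^3$. The correlation matrix $O$ of $\Phi$ is orthogonal, so $|\mathbf c(\Phi)|=1$. Moreover,

$$
2\operatorname{tr}(\Phi X)-\operatorname{tr}X=\tfrac12\Big(\sum_{ij}O_{ij}\mathcal T_{ij}-\operatorname{tr}X\Big).
$$

The $z$ row contributes at most $\operatorname{tr}X$ to the sum. The other two rows contribute at most $|\mathcal T_x|+|\mathcal T_y|\le2|\mathbf c(X)|$. Therefore

$$
C(X)\le|\mathbf c(X)|. \tag{15}
$$

**One noisy qubit.** Let the qubit start in a Bell state with a noiseless partner. Let $\rho_\eta$ be the state of the pair conditioned on the current value $\eta$ of the impurity. It is a mixture of maximally entangled states, so Eq. (14) applies to it. We follow the quantity

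$$
\mathcal C=\langle C(\rho_\eta)^2\rangle^{1/2},
$$

which no pulse can change. Conditioning on the noise is inspired by the hidden entanglement of Ref. [22]. Here we condition only on its present value, and take a quadratic mean.

At the start of a free interval of length $u$, write $\rho_\eta=C(\rho_\eta)\Phi_\eta+S_\eta$ and set $\boldsymbol\psi(\eta)=C(\rho_\eta)\,\mathbf c(\Phi_\eta)$. Then $\|\boldsymbol\psi\|=\mathcal C$. By the Markov property, the conditional state $\rho'_{\eta'}$ at the end of the interval is a separable operator plus

$$
X_{\eta'}=\big\langle C(\rho_{\eta(0)})\,U\Phi_{\eta(0)}U^\dagger\;\big|\;\eta(u)=\eta'\big\rangle .
$$

Since $\mathbf c(U\Phi U^\dagger)=e^{i\varphi}\mathbf c(\Phi)$, we have $\mathbf c(X_{\eta'})=(G_u\boldsymbol\psi)(\eta')$, with $G_u$ acting on each component. Subadditivity and Eq. (15) give $C(\rho'_{\eta'})\le|(G_u\boldsymbol\psi)(\eta')|$. Thus $\mathcal C$ is multiplied by at most $\|G_u\|$.

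The two end intervals give sharper factors. In the first, $\boldsymbol\psi$ is a constant unit vector, so the factor is $\|G_{s_0}1\|$. After the last we average over $\eta'$ before applying Eq. (15), which gives

$$
C\le|\langle G_{s_N}\boldsymbol\psi\rangle|\le\|G_{s_N}^\dagger1\|\,\|\boldsymbol\psi\|.
$$

Multiplying the factors, the controlled channel $\Lambda$ of the qubit satisfies $C[(\Lambda\otimes\mathrm{id})\Phi]\le\bar q$. The argument used only that the noise is a stationary Markov process.

**Two noisy qubits.** Konrad *et al.* [23] proved that

$$
C[(\Lambda\otimes\mathrm{id})\varrho]\le C[(\Lambda\otimes\mathrm{id})\Phi]\,C(\varrho)
$$

for every qubit channel $\Lambda$ and two-qubit state $\varrho$. Applying this on both sides, the state $\rho_\chi=(\Lambda_A\otimes\Lambda_B)|\chi\rangle\langle\chi|$ has $C(\rho_\chi)\le2|ab|\,\bar q_A\bar q_B$. This proves Eq. (12) for $r=1$.

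Now let $r<1$ and $C(T)>0$. The channels are unital, so $\rho(T)=r\rho_\chi+(1-r)\mathbb 1/4$, which has full rank. Every full-rank state becomes Bell-diagonal under some $L=L_A\otimes L_B$ with $\det L_\alpha=1$, and such maps satisfy $C(LXL^\dagger)=C(X)$ [24]. We may choose $L$ so that the largest weight lies on the singlet. With $W$ the swap operator, this gives the witness form [25]

$$
C(T)=-\operatorname{tr}[WL\rho(T)L^\dagger].
$$

Every positive $X$ obeys $-\operatorname{tr}(WX)\le C(X)$. Indeed, for a pure state with amplitudes $z_{ij}$,

$$
-\langle W\rangle\le2|z_{01}z_{10}|-2|z_{00}z_{11}|\le2|z_{00}z_{11}-z_{01}z_{10}|=C,
$$

and the convex roof extends the inequality to mixtures. Also $\operatorname{tr}(WLL^\dagger)=\operatorname{tr}(M^\dagger M)\ge2|\det M|=2$, where $M=L_A^\dagger L_B$. Hence

$$
C(T)\le r\,C(\rho_\chi)-(1-r)/2, \tag{16}
$$

which completes the proof of Eq. (12).

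### 3.2 Optimal entanglement echo

By Eqs. (3) and (5), and $E^{\mathsf T}\mathbf e=ZE\mathbf e$, the bound for one qubit is

$$
\bar q=e^{F-s},\qquad F=f(s_0)+f(s_N)+\sum_{j=1}^{N-1}\ell(s_j). \tag{17}
$$

We must maximize $F$ over the simplex $s_j\ge0$, $\sum_js_j=s$. A maximum exists by continuity. For $g>1$ the function $F$ is not concave, so all its local maxima must be considered.

Let $\vartheta(u)$ be the polar angle of $E(u)\mathbf e$. Equation (6) gives

$$
f'=\cos2\vartheta,\qquad f''=-2\sin2\vartheta\,(g-\sin2\vartheta).
$$

Call a length $u$ *trivial* if $E(u)=\pm\mathbb 1$. This means $u=0$ or, for $g>1$, a multiple of $P$. These are also the lengths at which $\vartheta(u)$ is a multiple of π. By this fact and Eq. (9), both $f$ and $\ell$ have right derivative 1 at trivial lengths. At all other lengths they are smooth, with derivative below 1.

A maximum therefore cannot contain both trivial and nontrivial intervals, since moving time from a nontrivial interval to a trivial one would increase $F$.

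Suppose that all intervals are nontrivial. The maximum is then interior, and the $N+1$ derivatives share one value. We write it as $\cos2\theta$, with $0<\theta\le\pi/2$.

For $g\le1$ this forces $\vartheta(s_0)=\vartheta(s_N)=\theta\in I$. For $g>1$ it gives $\vartheta\equiv\pm\theta\pmod\pi$ at each end. The two signs coincide if $\theta=\pi/2$. Otherwise put $\zeta=\sin2\theta>0$. The plus sign gives $f''=-2\zeta(g-\zeta)$, and the minus sign gives $f''=2\zeta(g+\zeta)$. If either end had the minus sign, then

$$
f''(s_0)+f''(s_N)\ge4\zeta^2>0,
$$

and exchanging time between the ends would increase $F$. So both ends have the plus sign.

Equation (9) then fixes the inner intervals. Every maximum has the form

$$
s_0=s_N=u_+(\theta),\qquad s_1=\dots=s_{N-1}=u_+(\theta)+u_-(\theta), \tag{18}
$$

except that, for $g>1$, whole periods $P$ may be added to any of the intervals. The all-trivial case is $\theta=0$. If $m$ periods are added in total, the duration requires

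$$
D_N(\theta)\equiv(N+1)\,u_+(\theta)+(N-1)\,u_-(\theta)=s-mP . \tag{19}
$$

The function $D_N$ is strictly increasing. For $g\le1$ the term $mP$ is absent, and Eq. (19) has exactly one solution. For $g>1$ there are finitely many solutions, with $m=0,1,\dots$. At least one of them has $0<\theta<\pi/2$, because $D_N(\pi/2)\ge2u_+(\pi/2)>P$.

We now apply π pulses about $\hat x$ with the timing (18). Equation (4) becomes

$$
q=\pm e^{-s}\,[ZE(u_+)\mathbf e]^{\mathsf T}\,[ZE(u_++u_-)]^{N-1}\,[ZE(u_+)\mathbf e].
$$

By Eq. (8), both end vectors lie along the dominant eigenvector of the middle factor. Thus $|q|=\bar q$, with the common value

$$
Q_N=\frac{e^{-\gamma T/2}}{1-x}\left(\frac{1+x}{1-x}\right)^{(N-1)/2},\qquad x=\frac{\sin2\theta}{g}. \tag{20}
$$

This expression increases with $x$. The global maximum therefore corresponds to **the solution of Eq. (19) with the largest $\sin2\theta$**, and $Q_N$ denotes that choice from now on. It always has $0<\theta<\pi/2$.

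Combining Eqs. (11) and (12) gives our main result. For any couplings, switching rates and storage time, the largest concurrence attainable with $N_A$ and $N_B$ arbitrary local pulses is

$$
\boxed{\,C_{\max}(T)=2\max\Big\{0,\ r|ab|\,Q^A_{N_A}Q^B_{N_B}-\frac{1-r}{4}\Big\}\,} \tag{21}
$$

It is attained by π pulses timed as in Eqs. (18) and (19). Whenever $C_{\max}>0$, every optimal protocol must have such a timing on both qubits, since any other timing lowers $\bar q$.

### 3.3 Comparison with standard sequences

**Carr–Purcell timing.** In the CP sequence each inner interval is twice an end interval. Equation (18) allows this only if $u_+-u_-$ vanishes or, for $g>1$, is a multiple of $P$. At the optimum, however, $u_+-u_-$ is positive, and it is less than $P$ when $g>1$. So for $N\ge2$ the CP timing is strictly suboptimal at every coupling and every time with $C_{\max}>0$. As $T\to0$ we have $u_+/u_-\to1$, in agreement with Ref. [14].

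**A single pulse.** For $N=1$, Eq. (18) shows that the symmetric echo of Ref. [11] is optimal if $g\le1$ or $s<P$. For $g>1$, Eq. (3) gives

$$
e^{2f(u)}=\frac{g}{\omega^2}\,[g-\cos(2\omega u+\beta)],\qquad\beta=\arccos\frac1g .
$$

When $s\ge P$, the condition $s_0\equiv s_1\pmod P$ leaves two inequivalent candidates, $s_0=s/2$ and $s_0=(s-P)/2$. The symmetric echo and the optimum are then

$$
q_{\rm e}=\frac{g\,e^{-s}}{\omega^2}\big[g-\cos(\omega s+\beta)\big],\qquad
Q_1=\frac{g\,e^{-s}}{\omega^2}\big[g+|\cos(\omega s+\beta)|\big]. \tag{22}
$$

Whenever the cosine is positive, the pulse should be moved off centre by a time $\pi/\sqrt{v^2-\gamma^2}$. This includes all the echo plateaus, which lie at $\omega s=2\pi,4\pi,\dots$

As an example, take identical qubits with the values $g=7$, $r=0.91$ and $|a|=1/\sqrt2$ used in Ref. [11]. At $\omega s+\beta=2\pi$, that is $\gamma T\approx1.40$, Eq. (22) gives $Q_1/q_{\rm e}=4/3$. Moving the pulse from $T/2$ to about $0.18\,T$ raises the concurrence from $0.13$ to $0.26$.

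**Sparse pulses at strong coupling.** For $g>1$, the inequality $x\le1/g$ gives

$$
Q_N\le\frac g\omega\,e^{-\gamma T/2}\left(\frac{g+1}{g-1}\right)^{N/2}. \tag{23}
$$

This is asymptotically sharp when $s\ge D_N(\pi/4)$. Since $D_N'\ge2N/(g+1)$, Eq. (19) then has a solution with $|\theta-\pi/4|=O(1/N)$. Equality in Eq. (23) therefore holds up to a factor $1-O(1/N)$. The pulses are spaced by about $P/2$, and the surplus time is spent in idle periods.

Uniform spacing $u$ gains at most $e^{\ell(u)}$ per inner interval. This is below $\sqrt{(g+1)/(g-1)}$ unless $u$ is an odd multiple of $P/2$. For every other fixed $u>P/2$, the optimum exceeds the periodic and CP coherences by a factor that grows exponentially with $N$, although all of them decay.

**The latest possible sudden death.** Both $f(u)-u$ and $\ell(u)-u$ are strictly decreasing and tend to $-\infty$. Shrinking all intervals thus increases $\bar q$, so $Q_N$ decreases strictly to zero as $T$ grows. Hence $C_{\max}$ has no revivals. For an entangled initial state with $r<1$, it vanishes at the unique time $T^*$ where

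$$
Q^A_{N_A}Q^B_{N_B}=\frac{1-r}{4r|ab|}.
$$

No protocol with these pulse numbers delivers entanglement at any later time.

At fixed $m$ we have $dF=\cos2\theta\,dD_N$, so $d\ln Q_N/ds=-2\sin^2\theta<0$. The optimum therefore has no stationary plateaus either. For $m=0$,

$$
-\ln Q_N=\int_0^\theta2\sin^2\!\vartheta\;dD_N(\vartheta),\qquad
D_N'=\frac{2(Ng+\sin2\vartheta)}{g^2-\sin^22\vartheta}. \tag{24}
$$

As $s/N\to0$ the optimum has $m=0$ and $\theta\simeq gs/(2N)$, so $-\ln Q_N\simeq g^2s^3/(6N^2)$. For identical qubits and $N\to\infty$ this yields

$$
T^*\simeq\left[\frac{24N^2}{v^2\gamma}\,\ln\frac{4r|ab|}{1-r}\right]^{1/3}. \tag{25}
$$

The $N^{2/3}$ law is familiar for CP sequences in Lorentzian noise [26], and in this dense-pulse regime the gain over CP is subleading. Equation (25) shows that no choice of times, axes or angles improves either its exponent or its prefactor.

### 3.4 Several impurities

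Let a qubit couple to $K$ independent impurities with parameters $(v_k,\gamma_k)$. Their joint state is a stationary Markov process, so Eq. (12) still holds. The transfer operator is a tensor product, which gives $\bar q=\prod_k\bar q_k$. For π pulses, likewise, $q=\prod_kq_k$.

**Identical impurities and Gaussian noise.** If the impurities are identical, one timing maximizes every factor. Equation (21) then holds with $(Q_N)^K$ in place of $Q_N$.

Now replace $v$ by $v/\sqrt K$ and let $K\to\infty$. By the central limit theorem, the $N+1$ accumulated phases converge to those of Ornstein–Uhlenbeck noise with covariance $(v^2/4)e^{-\gamma|t|}$. The convergence is uniform in the pulse times, so both the bound and its attainment pass to the limit.

Substitute $\sin2\vartheta=gz/\sqrt K$ in Eqs. (7) and (24). In the limit,

$$
u_\pm\to\mp\tfrac12\ln(1\mp x),\qquad dD_N\to\frac{N+z}{1-z^2}\,dz,\qquad 2K\sin^2\vartheta\to\frac{g^2z^2}{2}.
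$$

Integrating over $0\le z\le x$ gives the exact optimum for Ornstein–Uhlenbeck noise:

$$
Q_N^{\rm OU}=\exp\Big[-\frac{g^2}{2}\Big(s-Nx-\frac{x^2}{2}\Big)\Big],\qquad
s=N\operatorname{artanh}x-\tfrac12\ln(1-x^2). \tag{26}
$$

In physical units, the optimal end interval $t_{\rm end}$ and inner interval $t_{\rm in}$ obey $e^{\gamma t_{\rm end}}=(1+e^{\gamma t_{\rm in}})/2$, whatever the noise strength.

**Arbitrary ensembles.** For unequal impurities we determine the optimal decay rate. Return to physical time and define

$$
h(t)=\sum_kh_k(t),\qquad h_k(t)=\ell_k(\gamma_kt/2)-\gamma_kt/2 .
$$

Let $\hat h$ be the least concave majorant of $h$ on $[0,\infty)$, and let $\tau=T/(N+1)$ be the mean interval. From $f_k\le\ell_k$ and Jensen's inequality,

$$
\bar q\le e^{-\Gamma(\tau)T},\qquad\Gamma(\tau)=-\hat h(\tau)/\tau . \tag{27}
$$

This rate is attained as $T\to\infty$ at fixed $\tau$. Given $\epsilon>0$, choose $t'<\tau<t''$ and $0<\lambda<1$ such that

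$$
\lambda t'+(1-\lambda)t''=\tau,\qquad\lambda h(t')+(1-\lambda)h(t'')>\hat h(\tau)-\epsilon .
$$

By continuity we may take $t'$ and $t''$ nontrivial for every impurity. Apply π pulses that form $n'\approx\lambda(N+1)$ intervals $t'$, followed by $n''=N+1-n'$ intervals $t''$. Rescale all intervals by $1+O(1/N)$ to fit $T$.

At a nontrivial length, $ZE$ has a strictly dominant eigenvalue, whose eigenvector is $\mathbf n(-\theta_k)$ with $0<\theta_k<\pi/2$. Equation (4) therefore gives, at the rescaled lengths,

$$
|q_k|=e^{\,n'h_k(t')+n''h_k(t'')}\big[\cos\theta_k'\,\cos\theta_k''\,\cos(\theta_k'-\theta_k'')+o(1)\big].
$$

The bracket has a positive limit, and $\epsilon$ is arbitrary. So for a pure entangled initial state the best concurrence is

$$
C_{\max}(T)=\exp[-(\Gamma_A+\Gamma_B)T+o(T)]. \tag{28}
$$

Two blocks of equally spaced π pulses on each qubit come arbitrarily close to this rate.

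One block suffices if $\tau\sqrt{v_k^2-\gamma_k^2}\le\pi$ for every impurity with $v_k>\gamma_k$. By Eq. (9), $\ell_k$ is concave on $[0,\infty)$ when $g_k\le1$. When $g_k>1$ it is periodic and concave on its first period, and the condition makes its slope at $\gamma_k\tau/2$ nonnegative. In both cases $\ell_k$ lies below its tangent at that point, so $\hat h(\tau)=h(\tau)$.

The known rate of the periodic sequence [8,9] is then optimal among all pulse protocols. This applies in particular to finite RT ensembles that model $1/f$ noise. The mechanism, a product bound saturated by a periodic pattern, is analogous to the chessboard estimates of statistical mechanics [27].

## 4. Conclusions

We have found the maximal concurrence that a fixed number of local pulses can preserve against RT dephasing, together with the sequences that reach it. Rotations other than π pulses give no advantage, and the search over all pulse times reduces to one scalar equation. The solution improves strictly on the CP sequence for two or more pulses, and on the symmetric echo around its plateaus. It also fixes the latest time at which entanglement can be delivered.

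The gain over standard sequences is largest for a strongly coupled impurity and few pulses. For dense pulses, our results instead prove that equal spacing is asymptotically optimal.

We assumed ideal instantaneous pulses, open-loop local control and symmetric impurities in equilibrium, and we optimized the entanglement at the read-out time. Finite pulse widths, measurement-based feedback and the exact finite-$N$ optimum for unequal impurities on the same qubit remain open.
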